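\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Rk}{\operatorname{Rk}}
\newcommand{\rkv}{\underline{\operatorname{rank}}}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\bil}[1]{\langle #1\rangle}
\newcommand{\vep}{\varepsilon}
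\newcommand{\ov}{\overline}
\newcommand{\wti}{\widetilde}

\begin{document}

\title{Rank vectors of $\tau$-locally free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gei{\ss}, Leclerc and Schr\"oer attached an algebra $H(C,D,\Omega)$ to a symmetrizable Cartan matrix $C$ with symmetrizer $D$ and orientation $\Omega$. They proved in Dynkin type, and conjectured in general, that the rank vectors of its $\tau$-locally free modules are the positive roots of $C$. We decide this conjecture for every triple $(C,D,\Omega)$ and every ground field. Each positive root is always a rank vector. For connected $C$, the reverse inclusion holds exactly when $C$ is of Dynkin type, or $C$ has at most two vertices, or $D$ is the identity matrix, or $D$ is minimal and $C$ is of type $C_l^{(1)}$ or $G_2^{(1)}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

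\section{Introduction and main results}

\subsection{The theorems of Gabriel and Kac}
Gabriel's Theorem matches the indecomposable representations of a Dynkin quiver with the positive roots. Kac \cite{K1} showed that, for an arbitrary quiver and an algebraically closed field, the positive roots are still the dimension vectors of the indecomposables. Gei{\ss}, Leclerc and Schr\"oer \cite{GLS1} extended Gabriel's Theorem to all finite root systems and all fields, using a class of quivers with relations. We determine how much of Kac's Theorem holds for their algebras.

\subsection{Definition of $H$}
Fix a field $K$ and a symmetrizable generalized Cartan matrix $C=(c_{ij})\in M_n(\Z)$. Let $D=\diag(c_1,\dots,c_n)$ be a symmetrizer, so the $c_i$ are positive integers and $DC$ is symmetric. Let $\Omega$ be an acyclic orientation of the graph of $C$. For $c_{ij}<0$ put $g_{ij}:=\gcd(|c_{ij}|,|c_{ji}|)$ and $f_{ij}:=|c_{ij}|/g_{ij}$.

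The quiver $Q$ has a loop $\vep_i$ at each vertex $1\le i\le n$, and arrows $\alpha_{ij}^{(g)}\colon j\to i$ for $(i,j)\in\Omega$ and $1\le g\le g_{ij}$. The algebra $H=H(C,D,\Omega)$ is the quotient of $KQ$ by the relations
\[
\text{(H1)}\quad \vep_i^{c_i}=0,\qquad\qquad
\text{(H2)}\quad \vep_i^{f_{ji}}\alpha_{ij}^{(g)}=\alpha_{ij}^{(g)}\vep_j^{f_{ij}}.
\]
An $H$-module $M$ is \emph{locally free} if each $e_iM$ is free over $K[\vep_i]/(\vep_i^{c_i})$. The ranks form the vector $\rkv(M)\in\N^n$. We call $M$ \emph{$\tau$-locally free} if it is indecomposable and all its Auslander--Reiten translates $\tau^m(M)$, $m\in\Z$, are locally free. Set
\[
\Rk(H):=\{\rkv(M)\mid M \text{ is $\tau$-locally free}\},
\]
and let $\Delta^+(C)$ be the set of positive roots of the Kac--Moody algebra $\mathfrak g(C)$. In Dynkin type, $\rkv$ is a bijection from the isomorphism classes of $\tau$-locally free modules onto $\Delta^+(C)$ \cite[Theorem~1.3]{GLS1}. The equality
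\begin{equation}\label{conj}
\Rk(H)=\Delta^+(C)
\end{equation}
was conjectured for all $C$ in \cite[Conjecture~5.3]{GLS2}.

\subsection{Main results}
One half of \eqref{conj} needs no hypothesis.

\begin{Thm}\label{thm:1}
For every triple $(C,D,\Omega)$ and every field $K$, each positive root of $C$ is the rank vector of a $\tau$-locally free $H$-module.
\end{Thm}

The other half can be checked one connected component of $C$ at a time. The answer does not depend on $K$ or $\Omega$.

\begin{Thm}\label{thm:2}
Let $C$ be connected. Then $\Rk(H)=\Delta^+(C)$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $C$ is of Dynkin type;
\item[(ii)] $n\le2$;
\item[(iii)] $D$ is the identity matrix;
\item[(iv)] $D$ is minimal, and $C$ is of affine type $C_l^{(1)}$ or $G_2^{(1)}$.
\end{itemize}
\end{Thm}

Affine types are named as in \cite{K2}. In (iv) the graph of $C$ is a path, and $D$ is $\diag(2,1,\dots,1,2)$ or $\diag(3,3,1)$, respectively.

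In indefinite type the rank vectors can be arbitrarily far from being roots. Recall that no proper multiple of a real root is a root.

\begin{Thm}\label{thm:3}
Let $C$ be connected and of indefinite type, with $n\ge3$. Assume that $D$ is not the identity matrix. Then for arbitrarily large $b$ there is a real root $\beta$ with $b\beta\in\Rk(H)$.
\end{Thm}

We do not describe the whole set $\Rk(H)$ in the cases where it is larger than $\Delta^+(C)$.

\subsection{Previous work}
\subsubsection{}
The real Schur roots lie in $\Rk(H)$, since they are the rank vectors of the indecomposable rigid locally free modules \cite{GLS3}. Huang, Lin and Su \cite{HLS} proved \eqref{conj} in type $C_l^{(1)}$ with $D$ minimal.

The closest earlier work is by Lin and Su \cite{LS}. They proved Theorem~\ref{thm:1} in affine type, and they disproved \eqref{conj} in four families of affine types. Dong, Lin, Lu and Ruan \cite{DLLR} then computed $\Rk(H)$ for the representation-tame algebras $H$ of affine type. To our knowledge, both inclusions in \eqref{conj} were open in general in indefinite type.

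\subsubsection{}
The algebra $H$ is the special fibre of an order whose generic fibre is a hereditary algebra $\wti H$ \cite{GLS3}. Fei \cite{F1} recently proved a version of Kac's Theorem for $\wti H$, for $K$ algebraically closed of characteristic $0$. Our problem concerns the special fibre, and reduction of a lattice can destroy both indecomposability and regularity. We choose good lattices by adapting arguments of Langton \cite{La} and Ribet \cite{Rb}.

Our lattices are graded, and their generic fibres are representations of an ordinary quiver. Quivers of the same shape are used for convolution algebras by Shi \cite{Sh}, building on Fei \cite[Appendix~A]{F2}.

\subsection{}
Section~\ref{sec2} collects facts on locally free modules, and Section~\ref{sec3} contains two lemmas on lattices. In Section~\ref{sec4} we extend the description of dimension vectors in Kac's Theorem to arbitrary fields. Theorem~\ref{thm:1} is proved in Section~\ref{sec5}. Section~\ref{sec6} treats affine type, and Section~\ref{sec7} proves Theorem~\ref{thm:3}. The proof of Theorem~\ref{thm:2} is completed in Section~\ref{sec8}. We end with two examples.

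\subsection{Notation}
Modules are finitely generated left modules. We write $M^*$ for the $K$-dual of $M$, and $\hom$ and $\operatorname{ext}$ for the dimensions of $\Hom$ and $\Ext^1$. A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. It is \emph{exceptional} if it is rigid and indecomposable. The simple roots $\alpha_i$ are the standard basis of $\Z^n$, and $x>0$ means $0\ne x\in\N^n$.

\section{Locally free modules}\label{sec2}

\subsection{The bilinear form}
Put
\[
\bil{x,y}:=\sum_i c_ix_iy_i-\sum_{(j,i)\in\Omega}c_i|c_{ij}|x_iy_j,
\]
and let $q(x):=\bil{x,x}$ and $(x,y):=\bil{x,y}+\bil{y,x}$. For any $H$-module $N$ let $[N]:=D^{-1}\dimv(N)\in\Q^n$. If $N$ is locally free, this is its rank vector.

By \cite[Theorem~1.2]{GLS1}, being locally free is equivalent to having projective dimension at most $1$, and also to having injective dimension at most $1$. With \cite[Proposition~4.1]{GLS1} and additivity we get
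\begin{equation}\label{euler}
\hom(M,N)-\operatorname{ext}(M,N)=\bil{[M],[N]}\quad\text{if $M$ or $N$ is locally free.}
\end{equation}
For $M$ locally free and $N$ arbitrary, the Auslander--Reiten formulas read
\begin{equation}\label{AR}
\Ext^1(M,N)\cong\Hom(N,\tau M)^*,\qquad \Ext^1(N,M)\cong\Hom(\tau^-M,N)^*.
\end{equation}

The Coxeter transformation $\Phi$ is the product of the simple reflections $s_i$ in an order where sinks act first. It satisfies $\bil{x,y}=-\bil{y,\Phi x}$, and hence preserves $\bil{-,-}$. We use the following results from \cite[Sections~3 and~11]{GLS1}:
\begin{itemize}
\item[(a)] The positive roots made negative by $\Phi$ (resp.\ $\Phi^{-1}$) are the rank vectors of the indecomposable projective (resp.\ injective) modules. Moreover $\bil{[H],x}=\sum_ic_ix_i=\bil{x,[H^*]}$.
\item[(b)] If $M$ is $\tau$-locally free and $\tau^m M\ne0$, then $[\tau^mM]=\Phi^m[M]$.
\item[(c)] An exceptional locally free module is $\tau$-locally free, and all its translates are rigid.
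\end{itemize}
We call $x\in\Z^n$ \emph{regular} if $\Phi^mx>0$ for all $m\in\Z$. By (a)--(c), the positive roots which are not regular are the rank vectors of the preprojective and the preinjective modules. All these modules are $\tau$-locally free.

\subsection{Regular modules}\label{sec:reg}
In this subsection $C$ is connected and not of Dynkin type. For $k\ge0$ let $P^k:=\tau^{-k}(H)$ and $I^k:=\tau^k(H^*)$. Define
\begin{align*}
\cT&:=\{M\mid \Hom(M,P^k)=0\text{ for all }k\ge0\},\\
\cF&:=\{M\mid \Hom(I^k,M)=0\text{ for all }k\ge0\}.
\end{align*}
Let $\cR$ be the category of locally free modules in $\cT\cap\cF$. All three categories are closed under extensions and direct summands. Also $\cT$ is closed under quotients, and $\cF$ under submodules. By \cite[Lemma~11.7]{GLS1} each $I^k$ lies in $\cT$.

\begin{Lem}\label{lem:reg}
An indecomposable module lies in $\cR$ if and only if it is $\tau$-locally free and neither preprojective nor preinjective.
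\end{Lem}

\begin{proof}
The ``if'' part is \cite[Lemma~11.7]{GLS1}. Let $M\in\cR$ be indecomposable. Since $\Hom(M,H)=0$, the module $\tau M$ is non-zero and has injective dimension at most $1$. So it is locally free. By \eqref{AR} we have $\Hom(X,\tau Y)\cong\Hom(\tau^-X,Y)$ for locally free $X$ and $Y$. This gives
\[
\Hom(\tau M,P^k)\cong\Hom(M,P^{k+1})=0,\qquad \Hom(I^k,\tau M)\cong\Hom(\tau^-I^k,M)=0.
\]
Hence $\tau M\in\cR$. Dually, $0\neq\tau^-M\in\cR$. Now iterate.
\end{proof}

\begin{Lem}\label{lem:num}
For each $r\in\N^n$ there is some $k\geq0$ such that the following hold for all $N\ne0$ with $[N]\le r$:
\begin{itemize}
\item[(i)] If $N$ is a submodule of some $P^j$, then $\bil{[N],[P^k]}>0$.
\item[(ii)] If $N$ is a quotient of some $I^j$, then $\bil{[I^k],[N]}>0$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $0\ne N\subseteq P^j$ and $k\ge j$. We have $\Ext^1(P^j,P^k)\cong\Ext^1(H,P^{k-j})=0$. As $P^k$ has injective dimension at most $1$, also $\Ext^1(N,P^k)=0$. The module $P^k$ is rigid and has $n$ non-isomorphic indecomposable summands, so it is cotilting. Therefore it cogenerates $N$, and $\bil{[N],[P^k]}=\hom(N,P^k)>0$.

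This number depends only on $[N]$, and there are finitely many possibilities for $[N]\le r$. So (i) holds for all large $k$. Part (ii) is dual.
\end{proof}

\subsection{The species $\wti H$}\label{sec:species}
Let $H_\infty$ be the quotient of $KQ$ by the relations (H2) alone. The element $t:=\sum_i\vep_i^{c_i}$ is central, $H_\infty$ is a finite $K[t]$-module, and $H=H_\infty/(t)$. Put
\[
\widehat H:=K[[t]]\otimes_{K[t]}H_\infty,\qquad \wti H:=\widehat H[t^{-1}].
\]
By \cite[Section~4]{GLS3}, $\wti H$ is a finite-dimensional hereditary $K((t))$-algebra of type $(C,\Omega)$. We measure its modules by their dimensions over the fields $K((\vep_i))$. Its Euler form is then $\bil{-,-}$.

\begin{Thm}[{\cite[Theorems~1.1 and~1.2]{GLS3}}]\label{thm:rigid}
Rigid locally free $H$-modules are determined by their rank vectors. There is a bijection $X\leftrightarrow\wti X$ between their isomorphism classes and those of the rigid $\wti H$-modules, such that $\rkv(X)$ is the dimension vector of $\wti X$. It respects direct sums. If $X$ is indecomposable, then $\End(X)\cong K[\vep]/(\vep^{q([X])})$, and $X$ is free over $\End(X)$.
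\end{Thm}

\section{Reductions of lattices}\label{sec3}

\subsection{Lattices}
We treat two settings at once:
\begin{itemize}
\item[(A)] $O=K[[t]]$.
\item[(B)] $O=K[t]$, graded with $\deg(t)>0$. Here all algebras, modules, submodules and quotients are $\Z$-graded.
\end{itemize}
Let $\Lambda$ be an $O$-algebra which is finite as an $O$-module, with orthogonal idempotents $e_1,\dots,e_n$ (of degree $0$) adding up to $1$. A \emph{lattice} in a $\Lambda[t^{-1}]$-module $X$ is a finitely generated $\Lambda$-submodule $L$ with $L[t^{-1}]=X$. Its \emph{reduction} is $\ov L:=L/tL$.

The vector $(\dim_Ke_i\ov L)_i$ depends only on $X$. For a linear form $\theta\colon\Z^n\to\Q$, we write $\theta(X)$ for the value of $\theta$ on this vector. For a finite-dimensional module $N$ we put $\theta(N):=\theta(\dimv N)$.

\subsection{Semistable reduction}
The proof of the next lemma is Langton's \cite{La}, transferred from sheaves to modules.

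\begin{Lem}\label{lem:langton}
Assume that $\theta(X')\le0$ for all quotients $X'$ of $X$. Then $X$ contains a lattice $L$ such that $\theta(N)\le0$ for all quotients $N$ of $\ov L$. The same holds with submodules in place of quotients.
\end{Lem}

\begin{proof}
For a lattice $L$, let $(\mu(L),\nu(L))$ be the lexicographic maximum of the pairs $(\theta(N),\dim N)$, where $N$ runs over the quotients of $\ov L$. Choose $L$ such that this pair $(\mu,\nu)$ is minimal, and suppose that $\mu>0$. Let $N=\ov L/U$ attain the maximum. Then $\theta<0$ on all non-zero quotients of $U$.

Let $L_1$ be the kernel of $L\to N$. There is an exact sequence
\[
0\to tL/tL_1\to\ov{L_1}\to U\to0,
\]
and $tL/tL_1\cong N$ up to a degree shift. Let $N_1$ be a quotient of $\ov{L_1}$ attaining $(\mu(L_1),\nu(L_1))$. Let $N'\subseteq N_1$ be the image of $tL/tL_1$. Then $\theta(N')\le\mu\le\theta(N_1)$, and $N_1/N'$ is a quotient of $U$. Hence $N_1=N'$ and $\mu(L_1)=\mu$. The minimality of $\nu$ now shows that $tL/tL_1\to N_1$ is bijective. In particular, the pair for $L_1$ is again $(\mu,\nu)$.

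Repeating this gives lattices $L=L_0\supset L_1\supset L_2\supset\cdots$ such that $t$ induces bijections $L_{k-1}/L_k\to L_k/L_{k+1}$. So $L/L_k$ is free over $O/(t^k)$, with reduction $N$. The inverse limit of the $L/L_k$, taken degreewise in setting (B), is an $O$-free quotient of $L$ with reduction $N$. After inverting $t$ it is a quotient of $X$ on which $\theta$ equals $\mu>0$. This is a contradiction.

For submodules, apply the result to $\Lambda^{\rm op}$ and use the duality $\Hom_O(-,O)$.
\end{proof}

\subsection{Indecomposable reduction}
For irreducible representations of groups, statements like the next one go back to Thompson \cite{Th} and Ribet \cite{Rb}. We use Ribet's method of successive conjugation.

\begin{Lem}\label{lem:ribet}
Let $\cC$ be a class of $\Lambda/t\Lambda$-modules closed under extensions and direct summands, and in setting \textup{(B)} under degree shifts. Let $X$ be indecomposable. If some lattice in $X$ has reduction in $\cC$, then some lattice in $X$ has an indecomposable reduction in $\cC$.
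\end{Lem}

\begin{proof}
Among the lattices with $\ov L\in\cC$ choose one with $\dim\End(\ov L)$ minimal. In setting (B) we count endomorphisms of all degrees. Suppose that $\ov L=A\oplus B$ with $A,B\ne0$. Lift this to a decomposition $L=L^1\oplus L^2$ of $O$-modules, and write the action of $\Lambda$ as a block matrix $(\rho_{uv})$. Then $\rho_{12}$ and $\rho_{21}$ are divisible by $t$.

Assume that both are divisible by $t^k$, where $k\geq1$. Then $L':=t^kL^1\oplus L^2$ is a lattice. Its reduction is the extension
\[
0\to A\to\ov{L'}\to B\to0
\]
given by the derivation $t^{-k}\rho_{12}\bmod t$, with $A$ shifted in setting (B). So $\ov{L'}\in\cC$. If this sequence did not split, then $\mathrm{id}_A$ would not extend to $\ov{L'}$, and
\[
\hom(\ov{L'},\ov{L'})\le\hom(\ov{L'},A)+\hom(\ov{L'},B)<\hom(A\oplus B,A\oplus B).
\]
Hence it splits. This means $t^{-k}\rho_{12}\equiv\rho_{11}h_{12}-h_{12}\rho_{22}\pmod t$ for an $O$-linear map $h_{12}\colon L^2\to L^1$. By symmetry there is a corresponding $h_{21}$. Conjugation by
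\[
1+t^k\begin{pmatrix}0&h_{12}\\h_{21}&0\end{pmatrix}
\]
makes both off-diagonal blocks divisible by $t^{k+1}$.

The product of these conjugations converges in setting (A). In setting (B) we can take them of degree $0$, and then they are trivial for large $k$. In both settings we obtain a non-trivial decomposition of the $\Lambda$-module $L$, and hence of $X$. This is a contradiction.
\end{proof}

\subsection{Homomorphisms between rigid modules}

\begin{Prop}\label{prop:transfer}
Let $X$ and $Y$ be rigid locally free $H$-modules.
\begin{itemize}
\item[(i)] If $\Hom(\wti X,\wti Y)=0$, then $\Hom(X,Y)=0$.
\item[(ii)] If $\Ext^1(\wti X,\wti Y)=0$, then $\Ext^1(X,Y)=0$.
\end{itemize}
\end{Prop}

\begin{proof}
(i) Let $\Lambda=\widehat H$ and $\theta(d):=\bil{D^{-1}d,[Y]}$. A quotient $X'$ of $\wti X$ has no non-zero map to $\wti Y$, so $\theta(X')\le0$. Take a lattice $L\subset\wti X$ as in Lemma~\ref{lem:langton}. Each $e_iL$ is torsion free over $K[[\vep_i]]$, so $\ov L$ is locally free of rank $[X]$.

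If $0\ne N\subseteq Y$, then $\Ext^1(N,Y)$ is a quotient of $\Ext^1(Y,Y)=0$, and so $\theta(N)>0$. Therefore $\Hom(\ov L,Y)=0$. Over $\ov K$ the locally free modules of rank $[X]$ form an irreducible variety, in which the orbit of the rigid module $X$ is dense \cite[Section~3]{GLS2}. Semicontinuity gives $\hom(X,Y)\le\hom(\ov L,Y)=0$.

(ii) We may assume that $X$ is indecomposable and not projective. Then $\tau X$ is rigid and locally free of rank $\Phi[X]$, so it corresponds to $\tau\wti X$. Apply (i) to $Y$ and $\tau X$, and use \eqref{AR}.
\end{proof}

\section{Kac's Theorem over an arbitrary field}\label{sec4}

The next result is known for algebraically closed and for finite fields \cite{K1}, and for real roots \cite{Sc}. In characteristic $0$ we use deformed preprojective algebras as in \cite{CBV}. Fei \cite{F1} combines these with Galois descent in a similar way over Laurent series fields.

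\begin{Prop}\label{prop:kac}
Let $\Gamma$ be a finite acyclic quiver, and let $K$ be any field. The dimension vectors of the indecomposable $K\Gamma$-modules are the positive roots of $\Gamma$.
\end{Prop}

\begin{proof}
Let $\beta$ be a positive root. We first construct an indecomposable module of dimension $\beta$. It will be absolutely indecomposable if $\beta$ is indivisible.

The number of absolutely indecomposable representations of dimension $\beta$ over a finite field is a non-zero polynomial in the size of the field \cite{K1}. Its coefficients are non-negative \cite{HLRV}. So such a representation exists over every finite prime field. This settles positive characteristic.

Assume that $\operatorname{char}K=0$. Write $\beta=m\gamma$ with $\gamma$ indivisible. Then $\gamma$ is a root, and it is imaginary if $m\ge2$ \cite[Chapter~5]{K2}. Put $p:=1-q_\Gamma(\gamma)$, where $q_\Gamma$ is the Tits form. A sequence of simple reflections, each lowering the height, takes $\gamma$ to a root $\gamma_0$ which is simple or lies in the fundamental region. As $\gamma_0$ is indivisible, a general representation of dimension $\gamma_0$ has only scalar endomorphisms \cite{K1}.

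For a weight $\lambda\in\Q^{\Gamma_0}$ let $\Pi^\lambda$ be the deformed preprojective algebra. We need two facts.
\begin{itemize}
\item[(1)] If $\lambda_i\ne0$, there is a reflection functor, defined over $\Q$, from $\Pi^\lambda$-modules to modules for the reflected weight. It is an equivalence and acts as $s_i$ on dimension vectors \cite[Theorem~5.1]{CBH}.
\item[(2)] A representation $V$ of $\Gamma$ extends to a $\Pi^\lambda$-module if and only if $\sum_i\lambda_i\operatorname{tr}(\varphi_i)=0$ for all $\varphi\in\End(V)$. The extensions then form an affine space of dimension $\operatorname{ext}(V,V)$ \cite[Theorem~3.3]{CB}.
\end{itemize}
Choose $\lambda$ with $\lambda\cdot\gamma=0$, avoiding finitely many hyperplanes, so that $\lambda\cdot\gamma'\ne0$ for $0<\gamma'<\gamma$ and (1) applies along our sequence of reflections. This is possible, because none of the vectors involved is proportional to $\gamma$. By (2), every $\Pi^\lambda$-module of dimension $\gamma$ is absolutely simple, and its underlying representation of $\Gamma$ is absolutely indecomposable.

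Let $\lambda_0$ be the resulting weight for $\gamma_0$, and put $g:=\dim\operatorname{GL}(\gamma_0)-1$. Let $Z$ be the variety of $\Pi^{\lambda_0}$-modules of dimension $\gamma_0$ whose underlying representation has only scalar endomorphisms. By (2) it is an affine bundle of rank $p$ over an open subset of an affine space of dimension $g+p$. So $Z$ is rational over $\Q$, of dimension $g+2p$.

After shrinking $Z$, the reflection functors are given by a morphism $z\mapsto R(z)$ to $\Pi^\lambda$-modules of dimension $\gamma$. Let $V(z)$ be the representation of $\Gamma$ underlying $R(z)$. If $m=1$, we take $V(z)$ for some $z\in Z(K)$.

Let $m\ge2$, so that $p\ge1$. Fix $V$ over an algebraically closed field. Consider the pairs $(z,y)$, where $y$ is a $\Pi^\lambda$-structure on $V$ isomorphic to $R(z)$. For fixed $y$ the points $z$ lie in one orbit, which has dimension $g$. For fixed $z$ the points $y$ form an $\Aut(V)$-orbit of dimension $\hom(V,V)-1$. Therefore
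\[
\dim\{z\mid V(z)\cong V\}\le g+\operatorname{ext}(V,V)-\hom(V,V)+1=g+p<\dim Z.
\]
It follows that $V(z_1),\dots,V(z_m)$ are pairwise non-isomorphic on a dense open subset of $Z^m$.

Put $F:=K((t))$ and $E:=F(t^{1/m})$. Since $Z$ is rational and $F$ is infinite, the tuples of $F$-conjugates of points of $Z(E)$ are Zariski dense in $Z^m$. So there is $z\in Z(E)$ such that the $m$ conjugates of $V(z)$ are pairwise non-isomorphic over $\ov F$. Regard $V(z)$ as an $F\Gamma$-module of dimension $m\gamma$. Over $\ov F$ it becomes the direct sum of these conjugates, which the Galois group permutes transitively. Hence it is indecomposable. Lemma~\ref{lem:ribet}, for $\Lambda=K[[t]]\Gamma$ and the class of all modules, yields an indecomposable $K\Gamma$-module of dimension $\beta$.

Conversely, let $K$ be arbitrary and let $V$ be an indecomposable $K\Gamma$-module. The indecomposable summands of $V\otimes_K\ov K$ are Galois conjugate. So $\dimv V=m\beta$, where $\beta$ is a root. If $\beta$ is imaginary, so is $m\beta$. If $\beta$ is real, let $U$ be an absolutely indecomposable $K\Gamma$-module of dimension $\beta$. Over $\ov K$ there is only one indecomposable of this dimension \cite{K1}. The Noether--Deuring Theorem gives $V\cong U^m$, so $m=1$.
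\end{proof}

\section{Positive roots are rank vectors}\label{sec5}

\subsection{The quiver $\Gamma$}
Put $c:=\lcm(c_1,\dots,c_n)$ and $d_i:=c/c_i$. For $c_{ij}<0$ we have
\[
l_{ij}:=\lcm(d_i,d_j)=f_{ji}d_i=f_{ij}d_j.
\]
So $\deg(\vep_i):=d_i$ and $\deg(\alpha_{ij}^{(g)}):=0$ define gradings on $H_\infty$ and $H$, with $\deg(t)=c$.

Let $\Gamma$ be the acyclic quiver with vertices $(i,a)$, where $a\in\Z/d_i$, and arrows
\[
\alpha_{ij,m}^{(g)}\colon(j,m\bmod d_j)\to(i,m\bmod d_i)
\]
for $(i,j)\in\Omega$, $1\le g\le g_{ij}$ and $m\in\Z/l_{ij}$. Let $\Phi_\Gamma$ be its Coxeter transformation. Define $\pi\colon\Z^{\Gamma_0}\to\Z^n$ by $\pi(x)_i:=\sum_ax_{(i,a)}$.

A representation $V$ of $\Gamma$ gives a graded $H_\infty[t^{-1}]$-module $X(V)$ with
\[
(e_iX(V))_m:=V_{(i,\,m\bmod d_i)}\qquad(m\in\Z).
\]
The loops $\vep_i$ act by identity maps, and $\alpha_{ij}^{(g)}$ acts in degree $m$ by $\alpha_{ij,m}^{(g)}$. Relation (H2) holds because the latter map depends only on $m\bmod l_{ij}$.

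The graded submodules of $X(V)$ are the modules $X(V')$ with $V'\subseteq V$. In particular, $X(V)$ is indecomposable if $V$ is. If $L\subset X(V)$ is a lattice, then $e_iL$ is free over $K[\vep_i]$. Thus $\ov L$ is a locally free $H$-module of rank $\pi(\dimv V)$.

The following is a standard folding argument; compare \cite[Section~4]{Sh}.

\begin{Lem}\label{lem:fold}
We have $\pi\Phi_\Gamma=\Phi\pi$. Every positive root of $C$ is the image under $\pi$ of a positive root of $\Gamma$.
\end{Lem}

\begin{proof}
There are no edges between vertices over the same $i$. For $i\ne j$, each vertex $(j,b)$ is joined to the vertices over $i$ by $g_{ij}l_{ij}/d_j=|c_{ij}|$ edges in total. Hence $\pi\circ\prod_as_{(i,a)}=s_i\circ\pi$, and the first claim follows.

Let $\wti{\mathfrak g}$ be the $\Z^n$-graded Lie algebra with generators $e_i,f_i,h_i$ and relations
\[
[h_i,h_j]=0,\quad[h_i,e_j]=c_{ij}e_j,\quad[h_i,f_j]=-c_{ij}f_j,\quad[e_i,f_j]=\delta_{ij}h_i.
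\]
By the same count of edges, sending each generator to the sum of the corresponding Chevalley generators over $i$ defines a homomorphism $\wti{\mathfrak g}\to\mathfrak g(\Gamma)$. Its kernel is a graded ideal which meets $\wti{\mathfrak g}_0$ trivially. The derived algebra of $\mathfrak g(C)$ is the quotient of $\wti{\mathfrak g}$ by the largest such ideal \cite[\S1.5]{K2}. So for $r\in\Delta^+(C)$ the image of $\wti{\mathfrak g}_r$ is non-zero. It lies in the sum of the positive root spaces $\mathfrak g(\Gamma)_\beta$ with $\pi(\beta)=r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
By \cite[Theorem~1.3]{GLS1} and Section~\ref{sec2}, we may assume that $C$ is connected and not of Dynkin type, and that the root $r$ is regular. Lemma~\ref{lem:fold} and Proposition~\ref{prop:kac} provide an indecomposable $K\Gamma$-module $V$ with $\pi(\dimv V)=r$. No vector $\Phi_\Gamma^m(\dimv V)$ is negative, because its image $\Phi^mr$ is positive. So $V$ is neither preprojective nor preinjective.

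We work in setting (B), with $\Lambda=H_\infty$ and $X:=X(V)$. The modules $P^j$ and $I^j$ can be graded, since $\tau^{\pm}$ can be computed from graded presentations. Thus membership of a graded module in $\cT$ or $\cF$ can be tested with homogeneous maps. Take $k$ as in Lemma~\ref{lem:num}.

\emph{Step 1: There is a lattice with reduction in $\cT$, and there is one with reduction in $\cF$.}
A quotient $V'$ of $V$ has no preprojective summand. So $r':=\pi(\dimv V')$ satisfies $\Phi^mr'\ge0$ for all $m\ge0$, and
\[
\bil{r',[P^k]}=\bil{\Phi^kr',[H]}=-\bil{[H],\Phi^{k+1}r'}\le0.
\]
By Lemma~\ref{lem:langton} there is a lattice $L_1$ such that $\bil{[N],[P^k]}\le0$ for all graded quotients $N$ of $\ov{L_1}$. By Lemma~\ref{lem:num}(i), no such $N\ne0$ embeds into any $P^j$. Hence $\ov{L_1}\in\cT$.

Dually, for $V''\subseteq V$ and $r'':=\pi(\dimv V'')$ we have
\[
\bil{[I^k],r''}=-\bil{\Phi^{-k-1}r'',[H^*]}\le0.
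\]
This gives a lattice $L_2$ with $\ov{L_2}\in\cF$.

\emph{Step 2: There is a lattice with reduction in $\cR$.}
For large $s$ we have $t^sL_1\subseteq L_2$. As $L_2$ is noetherian, there is a maximal lattice $L\subseteq L_2$ with $\ov L\in\cT$. Suppose that $\ov L\notin\cF$. Then $\ov L$ has a non-zero graded submodule $U$ which is a quotient of some $I^j$. In particular, $U\in\cT$.

Write $U=tL'/tL$ for a lattice $L'$ with $L\subsetneq L'\subseteq t^{-1}L$. Up to degree shifts, there is an exact sequence
\[
0\to\ov L/U\to\ov{L'}\to U\to0.
\]
Thus $\ov{L'}\in\cT$. The natural map from $L'/L\cong U$ to $t^{-1}L_2/L_2\cong\ov{L_2}$ is zero, because $\ov{L_2}\in\cF$. So $L'\subseteq L_2$, which contradicts the maximality of $L$. Therefore $\ov L\in\cR$.

\emph{Step 3: Indecomposability.}
Apply Lemma~\ref{lem:ribet} to the class of graded modules in $\cR$. We get a module $M\in\cR$ of rank $r$ which is indecomposable as a graded module. A finite-dimensional $\Z$-graded module with this property is indecomposable \cite[Theorem~3.2]{GG}. By Lemma~\ref{lem:reg}, $M$ is $\tau$-locally free.
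\qed

\section{Affine type}\label{sec6}

In this section $C$ is connected and affine, and $\delta$ is its minimal positive imaginary root. The \emph{defect} of $x$ is $\bil{\delta,x}=-\bil{x,\delta}$.

\begin{Prop}\label{prop:affine}
We have $\Rk(H)=\Delta^+(C)$ if and only if $q(\beta)=1$ for every positive real root $\beta$ of defect $0$.
\end{Prop}

\subsection{Tubes}
We recall the following from Dlab and Ringel \cite{DR}.
\begin{itemize}
\item[(T1)] Some power $\Phi^h$ with $h\geq 1$ is the identity modulo $\Z\delta$.
\item[(T2)] The regular $\wti H$-modules lie in tubes, with no homomorphisms or extensions between different tubes. In a tube of rank $p\ge2$, the simple regular modules $\wti Y_a$, $a\in\Z/p$, are rigid and pairwise Hom-orthogonal, and $\tau\wti Y_a\cong\wti Y_{a+1}$. Their dimension vectors $y_a$ add up to a positive multiple $\eta$ of $\delta$.
\item[(T3)] The positive real roots of defect $0$ are the sums $y_a+y_{a+1}+\dots+y_{a+l-1}$ with $p\nmid l$, taken in the tubes of rank $p\ge2$. Together with $\delta$ they span the hyperplane of vectors of defect $0$.
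\end{itemize}
Fix a tube of rank $p\ge2$, and put $\kappa:=q(y_a)$. Then
\[
\bil{y_a,y_b}=\kappa(\delta_{a,b}-\delta_{a+1,b}),
\]
and $q$ has the value $\kappa$ on all real roots of this tube.

Let $Y_a$ be the rigid locally free $H$-module of rank $y_a$. By Theorem~\ref{thm:rigid} and Proposition~\ref{prop:transfer},
\[
\tau Y_a\cong Y_{a+1},\qquad\End(Y_a)\cong K[\vep]/(\vep^\kappa),\qquad\Hom(Y_a,Y_b)=0\quad(a\ne b).
\]
In particular, $Y_a\in\cR$. For every $H$-module $N$, \eqref{AR} gives
\begin{equation}\label{tubeAR}
\Ext^1(Y_a,N)\cong\Hom(N,Y_{a+1})^*,\qquad\Ext^1(N,Y_a)\cong\Hom(Y_{a-1},N)^*.
\end{equation}

\subsection{Semistable modules}
Let $\cS$ be the category of all $H$-modules $N$ such that $\bil{\delta,[N]}=0$ and $\bil{\delta,[U]}\le0$ for all $U\subseteq N$. It is closed under kernels, cokernels and extensions \cite{Ki}. So it is an abelian category in which every object has finite length.

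\begin{Lem}\label{lem:ss}
The following hold:
\begin{itemize}
\item[(i)] $\cR\subseteq\cS$;
\item[(ii)] $S_a':=\vep^{\kappa-1}Y_a$ is the only simple subobject of $Y_a$ in $\cS$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The vectors $[I^k]$ are positive and pairwise different. So by (T1) we have $[I^{hk}]=[I^0]+ks\delta$ for some $s>0$. If $U\subseteq M\in\cR$, then $U\in\cF$, and hence $\bil{[I^{hk}],[U]}\le0$ for all $k$. This forces $\bil{\delta,[U]}\le0$. Dually, $M\in\cT$ implies $\bil{[M],\delta}\le0$. Thus $M\in\cS$.

(ii) Let $S\subseteq Y_a$ be simple in $\cS$. By \eqref{euler} and \eqref{tubeAR},
\[
0=\bil{\eta,[S]}=\sum_b\hom(Y_b,S)-\sum_b\hom(S,Y_b).
\]
So there is a non-zero, hence surjective, map $Y_b\to S$ for some $b$. Composing it with $S\subseteq Y_a$ shows that $b=a$ and that $S$ is the image of an endomorphism of $Y_a$. Thus $S$ contains the non-zero object $S'_a$ of $\cS$, and $S=S_a'$.
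\end{proof}

\subsection{Proof of Proposition~\ref{prop:affine}, sufficiency}
Assume that $\kappa=1$ for every tube of rank at least $2$. By Theorem~\ref{thm:1} and Lemma~\ref{lem:reg}, it is enough to show that $[M]$ is a root for each indecomposable $M\in\cR$.

For each such tube the $Y_a$ are simple in $\cS$, by Lemma~\ref{lem:ss}. By \eqref{tubeAR} they have no extensions, in either direction, with the other simple objects of $\cS$. So either all or none of the composition factors of $M$ in $\cS$ are among the $Y_a$.

Suppose that all of them are. We have $\End(Y_a)=K$ and $\operatorname{ext}(Y_a,Y_b)=\delta_{a+1,b}$. By Gabriel's criterion \cite[Section~8]{Ga}, $M$ is uniserial in $\cS$, with factors $Y_a,Y_{a+1},\dots,Y_{a+l-1}$ for some $a$ and $l$. Then $[M]$ is a root by (T2) and (T3).

Otherwise, $\bil{y_a,[M]}=0$ for all $a$ and all tubes of rank at least $2$. By (T3), $[M]$ lies in the span of $\delta$ and these vectors $y_a$. Hence $q([M])=0$, and $[M]$ is a positive multiple of $\delta$.
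\qed

\subsection{Proof of Proposition~\ref{prop:affine}, necessity}\label{sec:nec}
Fix a tube with $p\ge2$ and $\kappa\ge2$, and write $A:=\End(Y_0)$. We assume that $\Rk(H)=\Delta^+(C)$ and derive a contradiction.

\emph{Step 1: A module $N$ of rank $\eta$.}
For $a=p-1,\dots,0$ we construct modules $N_a$, filtered by $Y_a$ (on top), $Y_{a+1},\dots,Y_{p-1}$, such that
\begin{equation}\label{Na}
\begin{aligned}
\Hom(Y_b,N_a)&=0\quad(b\ne p-1),&\quad\Hom(Y_{p-1},N_a)&=\End(Y_{p-1}),\\
\Hom(N_a,Y_b)&=0\quad(b\ne a),&\Hom(N_a,Y_a)&=\End(Y_a).
\end{aligned}
\end{equation}
The identifications on the right are induced by the filtration.

Put $N_{p-1}:=Y_{p-1}$. Given $N_{a+1}$, the module $\Ext^1(Y_a,N_{a+1})\cong\End(Y_{a+1})^*$ is free of rank $1$ over $\End(Y_a)$. Let
\[
0\to N_{a+1}\to N_a\to Y_a\to0
\]
represent a generator. The connecting map $\End(Y_a)\to\Ext^1(Y_a,N_{a+1})$ is bijective. Hence $\Hom(Y_a,N_a)=0=\Ext^1(Y_a,N_a)$, and \eqref{tubeAR} gives $\Hom(N_a,Y_{a+1})=0$. The other conditions in \eqref{Na} follow from the Hom-orthogonality of the $Y_b$. Put $N:=N_0\in\cR$.

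A simple subobject of $N$ in $\cS$ embeds into some $Y_b$. By Lemma~\ref{lem:ss} it is then a quotient of $Y_b$. By \eqref{Na} we get $b=p-1$, and the subobject lies in $Y_{p-1}\subset N$. So $N$ has exactly one simple subobject in $\cS$.

\emph{Step 2: A self-extension $E$ of $N$.}
By \eqref{tubeAR} and \eqref{Na}, $\Ext^1(N,Y_0)$ is a free $A$-module of rank $1$, say with generator $\xi$. The projection $N\to Y_0$ induces a surjection $\Ext^1(N,N)\to\Ext^1(N,Y_0)$, because $N$ has projective dimension at most $1$. Let
\begin{equation}\label{selfext}
0\to N\to E\to N\to0
\end{equation}
represent a preimage of $\vep\xi$. As $\kappa\ge2$, this sequence does not split. Applying $\Hom(-,Y_0)$ gives an exact sequence of $A$-modules
\[
0\to A/(\vep)\to\Ext^1(E,Y_0)\to A\to0.
\]
So the minimal number of generators of $\Ext^1(E,Y_0)$ is $2$.

\emph{Step 3: The summands of $E$.}
Let $E'$ be an indecomposable summand of $E$. Then $E'\in\cR$. By \eqref{Na} we have $\Hom(Y_b,E')=0=\Hom(E',Y_{b+1})$ for $b\ne p-1$. So $\bil{y_b,[E']}=0$ for these $b$. It also vanishes for $b=p-1$, since $\bil{\eta,[E']}=0$.

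As $E$ is filtered by the $Y_b$, some $Y_b$ has a non-zero map to $E'$, and necessarily $b=p-1$. By \eqref{tubeAR} we get $\Ext^1(E',Y_0)\ne0$. Choose a minimal system of generators $\xi_1,\dots,\xi_s$ of this $A$-module, and form the corresponding extension
\[
0\to Y_0^s\to G\to E'\to0.
\]

We claim that $G$ is indecomposable. Since $\Hom(Y_0,E')=0$, an idempotent $e\in\End(G)$ preserves $Y_0^s$. Replacing $e$ by $1-e$ if necessary, we may assume that it induces $0$ on $E'$. Its restriction to $Y_0^s$ is then a matrix over $A$ which annihilates the column $(\xi_1,\dots,\xi_s)^T$. By minimality its entries lie in $\rad A$. So $e$ is nilpotent, and $e=0$.

Thus $G\in\cR$ is $\tau$-locally free, and by our assumption $x:=[E']+sy_0$ is a root. It has defect $0$, and
\[
\bil{y_b,x}=s\kappa(\delta_{b,0}-\delta_{b,p-1}).
\]
So $x$ is real and belongs to our tube. By (T3) we have $x=\sum_bm_by_b$, where the $m_b$ differ by at most $1$. Since $\bil{y_b,x}=\kappa(m_b-m_{b+1})$, we get $s=1$ and $m_0-1=m_1=\dots=m_{p-1}$. Hence $[E']$ is a positive integer multiple of $\eta$.

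\emph{Step 4: The contradiction.}
By Steps 2 and 3 we have $E=E_1\oplus E_2$ with $[E_1]=[E_2]=\eta$. The kernels of the two components $N\to E_j$ of the monomorphism in \eqref{selfext} lie in $\cS$ and have zero intersection. By Step 1 one of them is zero. That component is bijective for dimension reasons. So \eqref{selfext} splits, a contradiction.
\qed

\subsection{The list of affine types}

\begin{Lem}\label{lem:list}
Let $n\ge3$. All positive real roots $\beta$ of defect $0$ satisfy $q(\beta)=1$ if and only if \textup{(iii)} or \textup{(iv)} of Theorem~\textup{\ref{thm:2}} holds.
\end{Lem}

\begin{proof}
If $D$ is the identity matrix, then $q=1$ on all real roots. By (T3) there are real roots of defect $0$. So the condition fails if $D$ is not minimal, for then all values of $q$ are divisible by an integer $k\ge2$.

It remains to treat $D$ minimal and $C$ not symmetric. The graph of $C$ is then a tree, so any two orientations are related by reflections at sinks. Such a reflection identifies the two bilinear forms and fixes $\delta$. We may therefore choose the orientation.

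Label the vertices $0,\dots,l$ along a path, except in the first two rows below, where $0$ and $1$ are both attached to the end $2$ of the path $2,\dots,l$. Let all arrows increase the label. Then
\[
\bil{\delta,\alpha_j}=c_j\delta_j-\sum_{i\to j}\max(c_i,c_j)\,\delta_i.
\]
This shows that the real roots in the last column have defect $0$.
\[
\begin{array}{llll}
\text{type}&(c_0,\dots,c_l)&\delta&\text{roots}\\ \hline
B_l^{(1)},\ l\ge3&(2,\dots,2,1)&(1,1,2,\dots,2)&\alpha_2\\
A_{2l-1}^{(2)},\ l\ge3&(1,\dots,1,2)&(1,1,2,\dots,2,1)&2(\alpha_1+\dots+\alpha_{l-1})+\alpha_l\\
D_{l+1}^{(2)},\ l\ge2&(1,2,\dots,2,1)&(1,\dots,1)&\alpha_1\\
A_{2l}^{(2)},\ l\ge2&(1,2,\dots,2,4)&(2,\dots,2,1)&\alpha_1\\
F_4^{(1)}&(2,2,2,1,1)&(1,2,3,4,2)&\alpha_1+\alpha_2+2\alpha_3\\
E_6^{(2)}&(1,1,1,2,2)&(1,2,3,2,1)&2\alpha_2+\alpha_3\\
D_4^{(3)}&(1,1,3)&(1,2,1)&3\alpha_1+\alpha_2\\ \hline
C_l^{(1)},\ l\ge2&(2,1,\dots,1,2)&(1,2,\dots,2,1)&\alpha_1,\dots,\alpha_{l-1}\\
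G_2^{(1)}&(3,3,1)&(1,2,3)&\alpha_1+\alpha_2
\end{array}
\]
In the first seven rows the listed root has $q\ge2$.

In the last two rows the listed roots have $q=1$, and with $\delta$ they span the hyperplane of defect $0$. So any positive real root $\beta$ of defect $0$ pairs non-trivially with one of them. By (T2) it lies in the same tube as that root, and $q(\beta)=1$.
\end{proof}

\section{Indefinite type}\label{sec7}

In this section $C$ is connected and indefinite, $n\ge3$, and some $c_i$ is at least $2$. We denote dimension vectors and rank vectors by the corresponding lower case letters.

\subsection{Exceptional pairs for $\wti H$}
All modules in this subsection are $\wti H$-modules. We use the following facts on finite-dimensional hereditary algebras over a field.
\begin{itemize}
\item[(W1)] A connected wild hereditary algebra with at least three simple modules has a regular tilting module \cite{Ri2}.
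\item[(W2)] Its regular Auslander--Reiten components are of type $\Z A_\infty$, with trivial valuation \cite{Ri1}, \cite[Section~VIII.4]{ARS}.
\item[(W3)] For $Y$ exceptional, the category
\[
Y^\perp:=\{M\mid\Hom(Y,M)=0=\Ext^1(Y,M)\}
\]
is equivalent to the module category of a hereditary algebra with $n-1$ simple modules. Together with $Y$ it generates the bounded derived category \cite{GL}.
\item[(W4)] If moreover $X\in Y^\perp$ is exceptional, then $X$ and $Y$ generate an exact abelian extension-closed subcategory, which is equivalent to the module category of a hereditary algebra with two simple modules. The invariants $|\bil{x,y}|$ and $\{q(x),q(y)\}$ are the same for all exceptional pairs in this subcategory \cite{Ri3}.
\end{itemize}
The structure of $Y^\perp$ obtained in the next proof is familiar from \cite{St,CBK}. We include the arguments because our base field is not algebraically closed.

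\begin{Lem}\label{lem:pair}
There is a regular exceptional module $Y$ with $q(y)\ge2$ such that $|\bil{x,y}|$ is unbounded as $X$ runs over the exceptional modules in $Y^\perp$.
\end{Lem}

\begin{proof}
The dimension vectors of the summands of a basic tilting module form a basis of $\Z^n$. In a suitable order, the matrix of $\bil{-,-}$ in this basis is triangular. Its determinant is $\prod_ic_i\ge2$. So by (W1) there is a regular exceptional module $Y$ with $q(y)\ge2$. Choose one of minimal length, and let
\[
0\to\tau Y\to Z\to Y\to0
\]
be its Auslander--Reiten sequence. We have $\Hom(Y,\tau Y)=0$, and the connecting map $\End(Y)\to\Ext^1(Y,\tau Y)$ is bijective. Hence $Z\in Y^\perp$. For $X\in Y^\perp$ we have $\Hom(X,\tau Y)=0=\Ext^1(X,\tau Y)$, and therefore
\begin{equation}\label{XZ}
\Hom(X,Y)\cong\Hom(X,Z),\qquad\Ext^1(X,Y)\cong\Ext^1(X,Z).
\end{equation}

\emph{The module $Z$ is indecomposable.} Otherwise, by (W2), it has an indecomposable summand $Z_1$ with an irreducible monomorphism $Z_1\to Y$. Then $\Ext^1(Z_1,Z_1)$ is a quotient of $\Ext^1(Y,Z_1)=0$. So $Z_1$ is regular and exceptional. As the valuation is trivial, $\End(Z_1)$ and $\End(Y)$ have the same dimension, that is, $q(z_1)=q(y)$. This contradicts the choice of $Y$.

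\emph{The category $Y^\perp$ is connected.} By \eqref{XZ}, a block not containing $Z$ has no homomorphisms or extensions with $Y$ in either direction. By (W3) it would be a proper direct factor of the derived category of the connected algebra $\wti H$.

\emph{The category $Y^\perp$ is wild.} By \cite[Theorem~4.3]{K2} there is $w\in\N^n$ with $(w,\alpha_i)<0$ for all $i$. It is an imaginary root, so $\Phi w>0$. The integers $a_m:=\bil{y,\Phi^mw}$ satisfy
\[
a_m-a_{m+1}=(\Phi^{-m}y,w)<0\qquad(m\in\Z).
\]
So $a_m\le0<a_{m+1}$ for some $m$. Put $u:=\Phi^m(a_{m+1}w+|a_m|\Phi w)$. Then $\bil{y,u}=0$, so $u$ lies in the rational span of the dimension vectors of $Y^\perp$. Moreover,
\[
q(u)=(a_{m+1}^2+a_m^2)\,q(w)+a_{m+1}|a_m|\,(w,\Phi w)<0.
\]

Let $\tau'$ be the Auslander--Reiten translation of $Y^\perp$. Suppose first that $Z$ is not preprojective in $Y^\perp$. The dimension vectors of the modules $\tau'^mZ$, $m\ge0$, are pairwise different. Otherwise the sum over a period would be a positive vector in the radical of a connected indefinite Cartan matrix, which is impossible by \cite[Theorem~4.3]{K2}. So for some indecomposable projective object $P$ of $Y^\perp$ the numbers
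\[
\bil{\tau'^{-m}P,Z}=\bil{P,\tau'^mZ}
\]
are unbounded. Here we write modules in place of their dimension vectors.

If $Z$ is preprojective in $Y^\perp$, it is not preinjective. Then $\bil{\tau'^mI,Z}=-\bil{\tau'^{-m-1}Z,I}$ is unbounded for some indecomposable injective object $I$, for the same reason. In both cases the claim follows from \eqref{XZ}.
\end{proof}

\subsection{An exact sequence of rigid $H$-modules}

\begin{Lem}\label{lem:seq}
For arbitrarily large $h$ there is an exact sequence
\[
0\to T_1\xrightarrow{f}T_2^e\to T_3\to0,
\]
where the $T_j$ are exceptional locally free $H$-modules, such that:
\begin{itemize}
\item[(i)] $T_1,T_3\in\cR$ and $q(t_1)\ge2$;
\item[(ii)] $T_1\oplus T_2$ and $T_2\oplus T_3$ are rigid;
\item[(iii)] $\Hom(T_2,T_1)=0$ and $\hom(T_1,T_2)=h$.
\end{itemize}
\end{Lem}

\begin{proof}
Take $\wti H$-modules $X$ and $Y$ as in Lemma~\ref{lem:pair}, with $h:=|\bil{x,y}|$ large. Let $\cW$ be the subcategory from (W4). It is representation-infinite, because $q(x),q(y)\le\max_ic_i$. Its exceptional objects are its preprojective and preinjective ones.

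Choose an Auslander--Reiten sequence
\[
0\to\wti T_1\to\wti T_2^e\to\wti T_3\to0
\]
of $\cW$, with $\wti T_1=Y$ if $Y$ is preprojective in $\cW$, and with $\wti T_3=Y$ otherwise. Then $\wti T_1\oplus\wti T_2$ and $\wti T_2\oplus\wti T_3$ are rigid. We also have
\[
\Hom(\wti T_2,\wti T_1)=\Hom(\wti T_3,\wti T_1)=\Ext^1(\wti T_1,\wti T_3)=0,
\]
as well as $\bil{t_1,t_2}=h$ and $-\bil{t_3,t_1}=q(t_1)=q(y)$.

An indecomposable regular object of $\cW$ is not rigid, so it is a regular $\wti H$-module. The $\wti T_j$ lie on a chain of non-zero maps between indecomposables which has $Y$ at one end and such an object at the other. Hence they are regular $\wti H$-modules.

Let $T_1,T_2,T_3$ be the corresponding $H$-modules. Their rank vectors are regular, so (i) follows from Lemma~\ref{lem:reg}. Theorem~\ref{thm:rigid} and Proposition~\ref{prop:transfer} give (ii) and (iii), and also $\Hom(T_3,T_1)=0=\Ext^1(T_1,T_3)$.

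Put $A:=\End(T_1)$, and let $0\to P'\to P\to T_3\to0$ be a projective resolution. In the exact sequence
\[
0\to\Hom(P,T_1)\to\Hom(P',T_1)\to\Ext^1(T_3,T_1)\to0
\]
the first two terms are free $A$-modules, by Theorem~\ref{thm:rigid}. Since $A$ is selfinjective, so is the third. It has dimension $q(t_1)=\dim A$, so its rank is $1$.

Let $0\to T_1\to B\to T_3\to0$ represent a generator. Then $\Ext^1(B,T_1)=0$. Also $\Ext^1(B,T_3)=0$, because $\Ext^1(T_1\oplus T_3,T_3)=0$. So $B$ is rigid of rank $et_2$, and $B\cong T_2^e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}
Take a sequence as in Lemma~\ref{lem:seq}, and write $f=(f_1,\dots,f_e)^T$. Let $\vep\ne0$ generate the radical of $\End(T_1)$, and let $A_2:=\End(T_2)$. Put
\[
M:=\Hom(T_1,T_2),\qquad M_0:=M/(\rad(A_2)M+M\vep),\qquad b:=\dim M_0.
\]
By Nakayama's Lemma, $M$ is generated by $b$ elements as a bimodule. Therefore
\[
b\ge\frac{h}{q(t_1)q(t_2)}\ge\frac{h}{\max_ic_i^2},
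\]
and $b$ can be made arbitrarily large.

Since $\Ext^1(T_3,T_2)=0$, the maps $f_j$ generate $M$ over $A_2$. We number them so that $f_1,\dots,f_b$ give a basis of $M_0$, and put $f':=(f_1,\dots,f_b)^T$. Again by Nakayama's Lemma,
\begin{equation}\label{nak}
f_j\in A_2f_1+\dots+A_2f_b+M\vep\qquad(j>b).
\end{equation}

Let $E$ be the cokernel of the monomorphism $(\vep,f)^T\colon T_1\to T_1\oplus T_2^e$. It is a pushout of our sequence, so it is an extension of $T_3$ by $T_1$. Hence $E\in\cR$. By \eqref{nak}, an automorphism of $T_1\oplus T_2^e$ turns $(\vep,f)^T$ into $(\vep,f',0)^T$. Thus $E\cong E'\oplus T_2^{e-b}$, where $E'$ is defined by the exact sequence
\[
0\to T_1\xrightarrow{(\vep,f')^T}T_1\oplus T_2^b\to E'\to0.
\]
In particular, $E'\in\cR$ and $\rkv(E')=bt_2$.

It remains to show that $E'$ is indecomposable. Let $\varphi\in\End(E')$. As $T_1\oplus T_2$ is rigid, $\varphi$ lifts to an endomorphism $v$ of $T_1\oplus T_2^b$, which restricts to an endomorphism $u$ of the left term. Since $\Hom(T_2,T_1)=0$, we have
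\[
v=\begin{pmatrix}v_1&0\\g&v_2\end{pmatrix},\qquad v_1\vep=\vep u,\qquad g\vep+v_2f'=f'u.
\]
Let $\lambda\in K$ be the residue class of $u$. As $\vep\ne0$, the first equation shows that $v_1\equiv\lambda$ modulo the radical. The second, read in $M_0^b$, shows that $v_2\equiv\lambda\cdot\mathrm{id}$ modulo $\rad(A_2)$. So $v-\lambda$ is nilpotent, and so is $\varphi-\lambda$. Hence $\End(E')$ is local.

By Lemma~\ref{lem:reg}, $E'$ is $\tau$-locally free. Its rank vector is $b$ times the real root $t_2$.
\qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec8}

In case (i) the equality \eqref{conj} is \cite[Theorem~1.3]{GLS1}. In case (iii), $H$ is the path algebra of an acyclic quiver, and every indecomposable module is $\tau$-locally free. So \eqref{conj} is Proposition~\ref{prop:kac}.

For (ii) we may assume that $n=2$, that $C$ is not of Dynkin type, and that $\Phi=s_2s_1$. By Theorem~\ref{thm:1} and Lemma~\ref{lem:reg}, it suffices to show that each regular vector $r$ is a root. The Weyl group consists of the elements $\Phi^m$ and $s_1\Phi^m$, and
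\[
s_1\Phi^mr=\bigl((\Phi^{m+1}r)_1,(\Phi^mr)_2\bigr).
\]
So the whole orbit of $r$ lies in $\N^2$. An element of minimal height in this orbit belongs to the fundamental region. Hence $r$ is an imaginary root.

Finally, let $n\ge3$, and assume that $C$ is not of Dynkin type and that $D$ is not the identity matrix. If $C$ is affine, then \eqref{conj} holds exactly in case (iv), by Proposition~\ref{prop:affine} and Lemma~\ref{lem:list}. If $C$ is indefinite, then \eqref{conj} fails by Theorem~\ref{thm:3}.
\qed

\section{Examples}

\subsection{Type $A_4^{(2)}$}
Let $D=\diag(1,2,4)$, with the orientation $0\to1\to2$. Then $\delta=(2,2,1)$. There is a tube with $p=\kappa=2$, $y_0=\alpha_1$ and $y_1=\delta-\alpha_1$, so that $\eta=\delta$.

Consider the module $E$ from Section~\ref{sec:nec}. The rank vector of each summand has defect $0$ and is orthogonal to $y_0$, so it is a multiple of $\delta$. Step~4 then shows that $E$ is indecomposable. The module $G$ of Step~3 has $s=2$. It is $\tau$-locally free, and its rank vector $(4,6,2)$ is twice the real root $\delta+\alpha_1$.

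\subsection{Type $G_2^{(1)}$}
Let $D=\diag(3,3,1)$. Over an algebraically closed field of characteristic $0$, the algebra $H$ is representation-wild by \cite[Theorem~A]{DLLR}. Nevertheless, Theorem~\ref{thm:2} shows that the rank vectors of its $\tau$-locally free modules are exactly the positive roots.

\begin{thebibliography}{DLLR}

\bibitem[ARS]{ARS} M. Auslander, I. Reiten, S. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001), 257--293.

\bibitem[CBH]{CBH} W. Crawley-Boevey, M. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998), 605--635.

\bibitem[CBK]{CBK} W. Crawley-Boevey, O. Kerner, \emph{A functor between categories of regular modules for wild hereditary algebras}, Math. Ann. 298 (1994), 481--487.

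\bibitem[CBV]{CBV} W. Crawley-Boevey, M. Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, Invent. Math. 155 (2004), 537--559.

\bibitem[DR]{DR} V. Dlab, C.M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 6 (1976), no.~173.

\bibitem[DLLR]{DLLR} Q. Dong, Z. Lin, M. Lu, S. Ruan, \emph{Representation-tame Gei\ss--Leclerc--Schr\"oer algebras and a revised GLS conjecture on root systems}, arXiv:2609.26503.

\bibitem[F1]{F1} J. Fei, \emph{Arithmetic Kac theory for ramified species}, arXiv:2611.07549.

\bibitem[F2]{F2} J. Fei, \emph{Ramified convolution and monodromy bases for symmetrizable Kac--Moody algebras}, arXiv:2610.29051.

\bibitem[Ga]{Ga} P. Gabriel, \emph{Indecomposable representations II}, Symposia Mathematica XI (1973), 81--104.

\bibitem[GL]{GL} W. Geigle, H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991), 273--343.

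\bibitem[GLS1]{GLS1} C. Gei\ss, B. Leclerc, J. Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017), 61--158.

\bibitem[GLS2]{GLS2} C. Gei\ss, B. Leclerc, J. Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices II: Change of symmetrizer}, Int. Math. Res. Not. 2018, 2866--2898.

\bibitem[GLS3]{GLS3} C. Gei\ss, B. Leclerc, J. Schr\"oer, \emph{Rigid modules and Schur roots}, Math. Z. 295 (2020), 1245--1277.

\bibitem[GG]{GG} R. Gordon, E.L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982), 111--137.

\bibitem[HLRV]{HLRV} T. Hausel, E. Letellier, F. Rodriguez-Villegas, \emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of Math. 177 (2013), 1147--1168.

\bibitem[HLS]{HLS} H.-L. Huang, Z. Lin, X. Su, \emph{The Auslander--Reiten quivers of string algebras of affine type $\widetilde C$ and a conjecture by Geiss--Leclerc--Schr\"oer}, arXiv:2110.02777.

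\bibitem[K1]{K1} V. Kac, \emph{Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. 996, Springer, 1983, 74--108.

\bibitem[K2]{K2} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Ki]{Ki} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994), 515--530.

\bibitem[La]{La} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem[LS]{LS} Z. Lin, X. Su, \emph{Affine root systems, stable tubes and a conjecture by Geiss--Leclerc--Schr\"oer}, arXiv:2402.11946.

\bibitem[Rb]{Rb} K. Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976), 151--162.

\bibitem[Ri1]{Ri1} C.M. Ringel, \emph{Finite dimensional hereditary algebras of wild representation type}, Math. Z. 161 (1978), 235--255.

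\bibitem[Ri2]{Ri2} C.M. Ringel, \emph{The regular components of the Auslander--Reiten quiver of a tilted algebra}, Chinese Ann. Math. Ser. B 9 (1988), 1--18.

\bibitem[Ri3]{Ri3} C.M. Ringel, \emph{The braid group action on the set of exceptional sequences of a hereditary Artin algebra}, Contemp. Math. 171 (1994), 339--352.

\bibitem[Sc]{Sc} A. Schofield, \emph{The field of definition of a real representation of a quiver $Q$}, Proc. Amer. Math. Soc. 116 (1992), 293--295.

\bibitem[Sh]{Sh} F. Shi, \emph{Convolution algebras of generalized preprojective algebras and Kac--Moody positive parts}, arXiv:2611.32575.

\bibitem[St]{St} H. Strauss, \emph{On the perpendicular category of a partial tilting module}, J. Algebra 144 (1991), 43--66.

\bibitem[Th]{Th} J.G. Thompson, \emph{Vertices and sources}, J. Algebra 6 (1967), 1--6.

\end{thebibliography}

\end{document}
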